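# Exponentially accurate entanglement at a nanophotonic interface with unknown atomic couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangling atoms through an optical cavity is difficult when their couplings to the light are unknown and change between attempts, as they do near a nanophotonic device. Using a probe photon that decays at the atomic linewidth and a delayed detection window, we show theoretically that one reflection heralds a controlled-phase gate whose error is exponentially small in the lowest cooperativity. No other knowledge of the couplings is needed. For a fast cavity, we determine the best error exponent of any single-reflection protocol, give a pulse that attains it, and bound the error due to atomic motion. The method could strongly reduce the effect of coupling fluctuations in optical links for atom arrays.

---

Optical cavities can entangle trapped atoms and connect atomic processors by photons [1]. Nanophotonic cavities offer high cooperativity in a small device, but their field varies over distances comparable to the thermal spread of an atom. Đorđević *et al.* [2] entangled two atoms at such a cavity by "carving" [3,4], in which detecting a reflected photon removes part of a product state. They measured a Bell fidelity of 0.72(3), and 0.65(6) after transport to free space. Noise on the cavity lock limited their protocol to 0.76, and each atom sampled cooperativities with mean 27 and standard deviation 25. Carving in a microcavity has since reached 0.91(4) [5].

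Existing proposals for higher fidelity rely on very large, known or repeatable couplings. The single-photon reflection gate [6] tolerates unknown couplings, but its error falls only as a power of the cooperativity. Schemes with two scattering events can cancel a static imbalance exactly, provided the couplings repeat between the events [4,7,8]. Heralded gates with an auxiliary atom reach arbitrarily high fidelity for calibrated couplings [9], and the limits for a monochromatic photon and a known cooperativity have recently been derived [10]. Closest to our work is the counterfactual carving of Ramette *et al.* [11,12]. It achieves exponentially small error using a source atom driven at tones matched to known, equal dispersive shifts. Those authors also noted that a late photon can serve as the herald.

We show that exponentially small error is possible with one photon, no auxiliary atom and unknown, unequal couplings. The operation is a gate on arbitrary input states, and its error bound does not depend on the number of atoms. We borrow from classical optics the idea that a decaying waveform can offset material loss [13,14], and apply it to the gate of Ref. [6]. To our knowledge, the resulting error bounds and the optimal exponent are new.

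We consider $N$ atoms with qubit states $|0\rangle,|1\rangle$ in a resonant one-sided cavity. State $|1\rangle$ of atom $j$ couples with strength $g_j$ to an excited state of decay rate $\gamma$. The cavity decays at rate $\kappa$, and a fraction $q$ of this decay enters the waveguide. We write $\beta=\gamma/\kappa$ and $C_j=4|g_j|^2/\kappa\gamma$, and **assume only that every $C_j\ge C$**. If $S$ is the set of atoms in $|1\rangle$, a probe detuned by $\Delta$ has reflection amplitude

$$r_S=\frac{2q}{1-2i\Delta/\kappa+C_S/(1-2i\Delta/\gamma)}-1,\qquad C_S=\sum_{j\in S}C_j. \tag{1}$$

At $\Delta=0$, the term $2q/(1+C_S)$ carries the unknown couplings into the atomic state. At the complex detuning $\Delta=-i\gamma/2$, however, $r_S=-1$ for every $C_S>0$. A probe with envelope $e^{-\gamma t/2}$ therefore sees any coupled atom as a perfect mirror, apart from a switch-on transient that dies out faster than the probe.

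The protocol uses this pulse, switched on at $t=0$, and an interferometer like that of Ref. [2]. The reference arm is set so that the empty and coupled cavity give opposite amplitudes. A click is accepted only after a delay $t_0$, which keeps a fraction $p=e^{-\gamma t_0}$ of the pulse. The click heralds

$$U=2|0\cdots0\rangle\langle0\cdots0|-1 .$$

For two atoms, a global $\pi/2$ pulse before $U$ and a global $\pi/4$ pulse after it turn $|00\rangle$ into the Bell state $|\Psi^+\rangle$. For every input state, the conditional fidelity $\mathcal F$ and the heralding probability $P$ satisfy

$$1-\mathcal F\le\delta^2=\frac{4K^2}{1+C}\,p^{\,C},\qquad P\ge(1-\delta)^2A^2p. \tag{2}$$

Here $K^{-2}=1-4\beta C/(1-\beta)^2$ is assumed positive, and $\delta<1$. The interferometer amplitude is $A=\min\{1,q/(2-2\beta-q)\}$, which equals 1 when the cavity has no internal loss. Detector inefficiency only multiplies $P$. Table 1 gives examples.

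The exponent improves if the leading edge of the pulse is shaped. In the fast-cavity limit $\beta\to0$, an explicit pulse gives the same bound on $P$ with

$$1-\mathcal F\le\delta^2=\frac{16}{1+C}\,p^{\,E(C)},\qquad E(C)=\frac{\pi}{2\arcsin\frac{1}{1+C}}-1. \tag{3}$$

The exponent $E(C)$ exceeds $C$ and grows as $\pi C/2$. For comparison, counterfactual carving has an error of order $P^{C/4N}$ in our convention for $C$ [12], although it does not require the photon to be coupled out.

| $C$ | $p$ | $t_0$ | Error bound, Eq. (2) | Error bound, Eq. (3) |
|---|---|---|---|---|
| 5 | 0.25 | 37 ns | $6.8\times10^{-4}$ | $2.5\times10^{-5}$ |
| 10 | 0.5 | 18 ns | $3.8\times10^{-4}$ | $1.9\times10^{-5}$ |
| 27 | 0.8 | 5.9 ns | $4.2\times10^{-4}$ | $4.0\times10^{-5}$ |

**Table 1. Gate error for arbitrary couplings with $C_j\ge C$.** The delay and Eq. (2) use $(\gamma,\kappa)=2\pi\times(6,3800)$ MHz from Ref. [2]. Equation (3) assumes $\beta\to0$.

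No single-reflection protocol has a better exponent. Let two undriven atoms start in a product state and scatter one photon in a fast cavity. Allow any pulse shape, any reference modes, any measurement that detects the photon, and any local unitary corrections. If such a protocol heralds a Bell state with probability at least $P$ and infidelity at most $\varepsilon\le1/16$ for all $C_1,C_2\ge C$, then

$$\varepsilon\ge\frac18\left(\frac{\alpha^2P}{288}\right)^{E(C/(1-\alpha))}\qquad\text{for every }0<\alpha<1. \tag{4}$$

Equations (3) and (4) show that the smallest achievable infidelity $\varepsilon_*(P)$ obeys

$$\lim_{P\to0}\frac{\ln\varepsilon_*(P)}{\ln P}=E(C).$$

They also show that, at fixed $P$, the error cannot fall faster than exponentially in $C$.

Atoms also move during the pulse. Suppose that the fractional rate of change of each coupling, combined with any atomic detuning, is at most $\nu\gamma/2$ with $\nu<1/2$. For the exponential pulse in a fast cavity,

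$$\sqrt{1-\mathcal F}\le\frac{2p^{C/2}}{\sqrt{1+C}}+\frac{2\nu\,p^{-\nu}}{C\sqrt{1-2\nu}}. \tag{5}$$

The $C^{-2}$ error of a monochromatic probe is thus reduced by a factor of order $\nu^2$. An atom crossing a 100 nm field decay length at 0.09 m/s has $\nu\approx0.05$. With $C=10$ and $p=1/2$, Eq. (5) then gives $1-\mathcal F\le9\times10^{-4}$. The supplement gives a weaker bound for fully quantized motion, including photon recoil.

Last, we consider cavity-lock noise, the leading limitation in Ref. [2]. The value $r_S=-1$ at $\Delta=-i\gamma/2$ does not depend on the cavity frequency or on $q$. To exploit this, we split the photon into two time bins with a global $\pi$ pulse between them, as done for single spins in Ref. [15]. For a fast cavity with an unknown detuning $D\kappa/2$ common to both bins, one click heralds a Bell state with

$$1-\mathcal F\le\frac{5\,p^{C'}}{1+C'},\qquad C'=\frac{C}{1+D^2}. \tag{6}$$

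The couplings may be entirely different in the two bins, and $q$ need not be known. This version requires a phase-stable optical delay as long as the $\pi$ pulse.

These results indicate that a lower bound on the coupling can replace its calibration. They are calculations for a model with one excited level, ideal qubit rotations and no dark counts, and we do not predict a fidelity for the apparatus of Ref. [2]. Its thermal distribution has some weight at small cooperativity, which enters through Eq. (S7). Its undercoupled cavity has $A^2\approx0.01$, and using laser light adds an error linear in the photon number. We also do not address dephasing during transport. With colder atoms, an overcoupled cavity and a single-photon source, the method could supply accurate Bell pairs and multi-qubit gates to an atom array.

---

## Supplementary Materials

### Reflection model

A photon lost to spontaneous emission or inside the cavity cannot produce a click. Heralded events are therefore described exactly by the single-excitation amplitudes. For a basis state $S$ and input field $f$, the cavity amplitude $a$ and excited-state amplitudes $b_j$ obey

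$$\dot a=-\tfrac\kappa2a-i\sum_{j\in S}g_j^*b_j+\sqrt{q\kappa}\,f,\qquad \dot b_j=-\tfrac\gamma2b_j-ig_ja.$$

The reflected field is $\sqrt{q\kappa}\,a-f$. We set

$$s=\gamma t/2,\qquad a=2\sqrt{q/\kappa}\,u,\qquad b_j=-2i\sqrt{q/\gamma}\,e_j,\qquad c_j=2g_j/\sqrt{\kappa\gamma},$$

and normalize $\int|f|^2ds=1$. With primes denoting $d/ds$ and vectors indexed by $S$,

$$\beta u'=-u+f-c^\dagger e,\qquad e'=-e+c\,u,\qquad c^\dagger c=C_S. \tag{S1}$$

The reflected field becomes $2qu-f$.

Both beam splitters of the interferometer couple a fraction $T$ of the power to the cavity arm. The heralding port then carries $h=T(2qu-f)\pm(1-T)f$. Let $q'=q/(1-\beta)$. For $q'\le1$ we take the upper sign and $T=1/(2-q')$. Otherwise we take the lower sign and $T=1/q'$. In both cases,

$$h=A\,[\,2(1-\beta)u-f\,]. \tag{S2}$$

None of these settings depends on the $g_j$.

### Fidelity bound from amplitudes

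Let $\Phi$ be the unnormalized heralded state of the qubits, any system entangled with them, and the detection record. Let $\Phi_0$ be a product of the target state with a state of the remaining variables. If $\|\Phi-\Phi_0\|\le\delta\|\Phi_0\|$ with $\delta<1$, then

$$1-\mathcal F\le\delta^2,\qquad P\ge(1-\delta)^2\|\Phi_0\|^2. \tag{S3}$$

To see this, let $\vartheta$ be the angle between $\Phi$ and $\Phi_0$. The distance from $\Phi_0$ to the line through $\Phi$ is $\|\Phi_0\|\sin\vartheta$, so $\sin\vartheta\le\delta$. Also $\mathcal F\ge\cos^2\vartheta$, which proves the first inequality. The second is the triangle inequality. A bound valid for every allowed set of couplings also holds for any mixture of them.

### Gate with an exponential pulse

Take $f=\sqrt2e^{-s}$ for $s>0$, and write $u=fy$ and $e=fw$. Equation (S1) becomes

$$\beta y'=-(1-\beta)y+1-c^\dagger w,\qquad w'=cy,$$

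with $y(0)=0$ and $w(0)=0$. The atomic decay term has dropped out. Let $\Gamma=(1-\beta)/2\beta$.

For the empty cavity, $(1-\beta)y=1-e^{-2\Gamma s}$. For any other $S$, we have $\beta y''+(1-\beta)y'+C_Sy=0$ with $y'(0)=1/\beta$, so

$$(1-\beta)y=2\Gamma e^{-\Gamma s}\,\frac{\sinh\Omega_Ss}{\Omega_S},\qquad \Omega_S^2=\Gamma^2-C_S/\beta.$$

Put $\Omega=(\Gamma^2-C/\beta)^{1/2}=\Gamma/K$. The function $\sinh(\Omega_Ss)/\Omega_S$ increases with real $\Omega_S\ge0$, and has modulus at most $s$ for imaginary $\Omega_S$. For every $C_S\ge C$, its modulus is therefore at most $\sinh(\Omega s)/\Omega\le e^{\Omega s}/2\Omega$. Moreover,

$$2\Gamma\ge\Gamma-\Omega=\frac{C}{\beta(\Gamma+\Omega)}\ge\frac{C}{1-\beta}\ge C.$$

Equation (S2) now gives, for all $S$,

$$h_S=Af\,(\sigma_S+2\rho_S),\qquad|\rho_S(s)|\le Ke^{-Cs},$$

where $\sigma_S=+1$ for the empty set and $-1$ otherwise. The $\sigma_S$ are the eigenvalues of $U$.

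Accept $s>\tau=\gamma t_0/2$, so that $p=e^{-2\tau}$, and let $\Phi_0$ be the contribution of the $\sigma_S$. Then $\|\Phi_0\|^2=A^2p$, and

$$\|\Phi-\Phi_0\|^2\le4A^2K^2\int_\tau^\infty2e^{-2(1+C)s}\,ds=\frac{4A^2K^2p^{1+C}}{1+C}.$$

Equation (S3) yields Eq. (2).

With both atoms initially in $(|0\rangle+|1\rangle)/\sqrt2$, the gate produces $(|\Phi^-\rangle-|\Psi^+\rangle)/\sqrt2$. A global $\pi/4$ rotation about $y$ maps this state to $|\Psi^+\rangle$ up to a sign.

### Pulse with a shaped leading edge

From here on we set $\beta=0$. Define $\hat f(z)=\int f(s)e^{zs}ds$ for imaginary $z$. Equation (S1) gives

$$\hat u_S(z)=\frac{1-z}{z_S-z}\,\hat f(z),\qquad z_S=1+C_S. \tag{S4}$$

Let $B$ be analytic with $|B|\le1$ on $\operatorname{Re}z>0$, and choose $\hat f=\sqrt2B(z)/(1-z)$. By Parseval's identity, $\|f\|\le1$. Normalizing the pulse raises $P$ and leaves $\mathcal F$ unchanged. We split the response as

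$$\hat u_S=\frac{\sqrt2B(z_S)}{z_S-z}+\sqrt2\,\frac{B(z)-B(z_S)}{z_S-z}.$$

The second term is analytic in the right half-plane and uniformly square integrable on vertical lines. By the Paley–Wiener theorem [16], it is the transform of a function supported on $s<0$. Hence, for $s>0$,

$$u_S=\sqrt2B(z_S)e^{-z_Ss},\qquad f=\sqrt2B(1)e^{-s}.$$

Accepting $s>0$, we can apply Eq. (S3) with

$$\|\Phi_0\|^2=A^2|B(1)|^2,\qquad\delta^2=\sup_{z\ge z_0}\frac{4|B(z)|^2}{z\,|B(1)|^2},\qquad z_0=1+C. \tag{S5}$$

We choose a Chebyshev function of imaginary index,

$$B(z)=\frac{\cosh[\mu\arccos(z/z_0)]}{\cosh(\mu\pi/2)},\qquad\mu>0.$$

Across the cut $z\ge z_0$, the arccosine only changes sign, so $B$ is analytic throughout $\operatorname{Re}z>0$. There $|\operatorname{Re}\arccos(z/z_0)|<\pi/2$, which gives $|B|\le1$. On the cut, the arccosine is imaginary and the numerator has modulus at most 1.

Let $\theta=\arcsin(1/z_0)$ and fix $\mu$ by $p=e^{-2\mu\theta}$. Then

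$$B(1)=\frac{\cosh[\mu(\pi/2-\theta)]}{\cosh(\mu\pi/2)}\ge\sqrt p,$$

$$\delta^2\le\frac{4}{z_0\cosh^2[\mu(\pi/2-\theta)]}\le\frac{16}{z_0}\,p^{\pi/2\theta-1}.$$

This proves Eq. (3).

### Limit on single-reflection protocols

Consider any protocol of the class described before Eq. (4). Its input states, measurement and corrections are fixed independently of the couplings. The idea is to continue the heralded state analytically to $C_1=0$, where no entanglement can be created.

Fix $C_2=C$ and put $z=1+C_1$. Let $\Psi(z)$ be the unnormalized accepted state after the local corrections, including a record of the measurement outcome. Let $Q$ project the two qubits onto the complement of the target Bell state.

**Physical couplings.** Let $\Pi$ project onto the branch in which atom 1 was in $|0\rangle$ during the reflection. For each recorded outcome, $\Pi$ is a rank-one projector on atom 1. The weight $W=\|\Pi\Psi(z)\|^2$ does not depend on $z$.

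In any product of a Bell state with a record state, $\langle\Pi\rangle=1/2$. For real $z\ge z_0$, the normalized $\Psi(z)$ lies within trace distance $\sqrt\varepsilon\le1/4$ of such a product. Therefore $W\ge\|\Psi(z)\|^2/4$, and

$$W\ge P/4,\qquad\|Q\Psi(z)\|^2\le4\varepsilon W\quad(z\ge z_0).$$

**The uncoupled point.** At $z=1$, atom 1 does not interact with the light. The two atoms are then separable for every outcome, so their Bell fidelity is at most $1/2$. Thus

$$\|Q\Psi(1)\|^2\ge\tfrac12\|\Psi(1)\|^2\ge W/2.$$

**Analytic continuation.** By Eq. (S4), reflection multiplies the component of the photon at frequency $\omega$ by

$$(2q-1)-2q\,\frac{z_S-1}{z_S-i\omega}.$$

The values of $z_S$ are $1$, $1+C$, $z$ and $z+C$. This multiplier defines an operator that is analytic for $\operatorname{Re}z>0$, with norm at most $1+2|z_S-1|/\operatorname{Re}z_S$. For $\operatorname{Re}z\ge\alpha$, all four cases satisfy

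$$\frac{|z_S-1|}{\operatorname{Re}z_S}\le\max\left\{1,\frac{|z-1|}{\operatorname{Re}z}\right\}\le\frac{|z+1|}{\alpha}.$$

The reference modes, measurement and corrections are contractions independent of $z$. The vector $G(z)=Q\Psi(z)/(z+1)$ is therefore analytic, and it satisfies

$$\|G\|^2\le9/\alpha^2\ \ (\operatorname{Re}z\ge\alpha),\qquad\|G\|^2\le\varepsilon W\ \ (z\ge z_0),\qquad\|G(1)\|^2\ge W/8.$$

**Interpolation.** We use the two-constants theorem [17]. If an analytic function on a domain is bounded by $M$, and by $m$ on part of the boundary, then its modulus at an interior point is at most $m^{\chi}M^{1-\chi}$. Here $\chi$ is the harmonic measure of that part, seen from the point.

Our domain is the half-plane $\operatorname{Re}z>\alpha$ slit along $[z_0,\infty)$. The function

$$\chi(z)=\frac2\pi\operatorname{Re}\arcsin\frac{z-\alpha}{z_0-\alpha}$$

is bounded and harmonic there. It equals 0 on the vertical boundary and 1 on the slit, so it is the harmonic measure of the slit. At $z=1$ it equals $\chi=1/(1+E')$, where $E'=E(C/(1-\alpha))$.

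Applying the theorem to the component of $G(z)$ along $G(1)$ gives

$$W/8\le(\varepsilon W)^{\chi}(9/\alpha^2)^{1-\chi}.$$

Raising both sides to the power $1+E'$ gives $\varepsilon\ge\frac18(\alpha^2W/72)^{E'}$. Since $W\ge P/4$, Eq. (4) follows.

Taking $P\to0$ and then $\alpha\to0$ shows that $\limsup\ln\varepsilon_*/\ln P\le E(C)$. Equation (3) gives the matching lower limit, because the factor $(1-\delta)^2A^2$ in $P$ tends to a positive constant.

### Atomic motion

#### Prescribed trajectories

Let the couplings $c_j(s)$ vary in time with $|c_j(s)|^2\ge C$. Let the excited states have detunings $\Delta_j(s)$ in units of $\gamma/2$. For the exponential pulse,

$$y=1-\sum_jc_j^*w_j,\qquad w_j'=c_jy-i\Delta_jw_j.$$

Define $\epsilon_j=(c_j^*)'/c_j^*-i\Delta_j$. The assumption in the main text is $|\epsilon_j|\le\nu$. With $v_j=c_j^*w_j$,

$$v_j'=C_jy+\epsilon_jv_j,\qquad y'=-C_Sy-\sum_j\epsilon_jv_j.$$

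The sum $V=\sum_j|v_j|$ and the modulus $|y|$ therefore obey, almost everywhere,

$$V'\le C_S|y|+\nu V,\qquad|y|'\le-C_S|y|+\nu V.$$

The unknown $C_S$ cancels when these are added. Since $V+|y|=1$ initially, we find $V\le e^{2\nu s}$. The second inequality then gives, for nonempty $S$,

$$|y(s)|\le e^{-Cs}+\frac\nu C\,e^{2\nu s}.$$

The empty cavity has $y=1$ exactly. The error amplitude is $2Afy$. Taking the norm of each term over $s>\tau$ and using Eq. (S3) proves Eq. (5).

#### Quantized motion

Now let $c_j(\mathbf r_j)$ be real smooth functions of the position operators. Let $H$ be the motional Hamiltonian in units of $\hbar\gamma/2$, with an arbitrary potential common to both qubit states. The excited states feel additional potentials $\Delta_j(\mathbf r_j)$.

Let $\psi(s)$ be the motional state evolving without light, initially uncorrelated with the qubits. Thermal states are included by purification. The amplitudes become wavefunctions:

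$$u=f\psi-c\cdot e,\qquad e_j'=-(1+iH+i\Delta_j)e_j+c_ju. \tag{S6}$$

We compare them with the response at frozen positions,

$$u_0=fe^{-C_Ss}\psi,\qquad e_0=f\,d\,\psi,\qquad d=c\,\varphi,\qquad\varphi=\int_0^se^{-C_Sx}dx.$$

This pair satisfies Eq. (S6) with an extra source $fR$ in the second equation, where

$$R_j=i\left([H,d_j]+\Delta_jd_j\right)\psi.$$

The differences $\xi=e-e_0$ and $\eta=u-u_0=-c\cdot\xi$ vanish at $s=0$ and obey

$$\frac{d}{ds}\|\xi\|^2=-2\|\xi\|^2-2\|\eta\|^2-2f\operatorname{Re}\langle\xi,R\rangle\le-2\|\eta\|^2+\tfrac12f^2\|R\|^2.$$

Hence $\int\|\eta\|^2ds\le\bar R^2/4$, where $\bar R=\sup_{S,s}\|R\|$ involves only the undisturbed motion.

Suppose that each atom has $C_j<C$ with probability at most $\lambda$ at any time. For nonempty $S$,

$$\int_\tau^\infty\|u_0\|^2ds\le p\left[\frac{p^C}{1+C}+\lambda\right].$$

The error amplitude is $2A(u_0+\eta)$, so Eq. (S3) gives

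$$\sqrt{1-\mathcal F}\le2\sqrt{\frac{p^C}{1+C}+\lambda}+\frac{\bar R}{\sqrt p}. \tag{S7}$$

To evaluate $\bar R$, suppose that the atoms are confined to a region where $C_j\ge C$, $|\nabla c_j|\le k|c_j|$ and $|\nabla^2c_j|\le k^2|c_j|$. Suppose also that the excited-state shifts are at most $\Delta_{\max}$ in physical units. For atoms of mass $m$ and velocity operators $\hat{\mathbf v}_j$,

$$i[H,d]=\frac2\gamma\sum_j\left(\nabla_jd\cdot\hat{\mathbf v}_j-\frac{i\hbar}{2m}\nabla_j^2d\right).$$

The Jacobian of the map $c\mapsto d$ has eigenvalues $(1-e^{-x})/C_S$ and $[(1+2x)e^{-x}-1]/C_S$, where $x=C_Ss$. Its norm is therefore at most $1/C_S$.

The derivatives of $\varphi$ with respect to $C_S$ satisfy $|\varphi_1|\le C_S^{-2}$ and $|\varphi_2|\le2C_S^{-3}$. The second derivative of $d$ along a unit vector $n$ is

$$4\varphi_1(c\cdot n)n+2\varphi_1c+4\varphi_2(c\cdot n)^2c,$$

and its norm is at most $14C_S^{-3/2}$. Using the chain rule and $|d|\le C_S^{-1/2}$, we obtain

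$$\bar R\le\frac{2}{\gamma\sqrt C}\left(k\bar v+\frac{15\hbar k^2}{2m}+\Delta_{\max}\right),\qquad\bar v^2=\sup_s\sum_j\langle\hat{\mathbf v}_j^2\rangle.$$

As an example, take $^{87}$Rb with $k^{-1}=100$ nm, $\bar v=0.1$ m/s, $\Delta_{\max}=0$, $C=10$ and $p=1/2$. Equation (S7) gives $1-\mathcal F\le3.1\times10^{-3}$.

### Two-bin scheme for a drifting cavity

With a cavity detuning $D\kappa/2$, the first of Eqs. (S1) becomes $(1+iD)u=f-c^\dagger e$. For the exponential pulse and couplings constant within a bin,

$$y_S=\frac{e^{-C_Ss/(1+iD)}}{1+iD}.$$

For nonempty $S$, the numerator has modulus at most $e^{-C's}$.

Both atoms start in $(|0\rangle+|1\rangle)/\sqrt2$. The photon occupies two well-separated bins with equal amplitude, and the global $\pi$ pulse replaces $S$ by its complement $\bar S$ between them. A switch, a delay and a balanced beam splitter recombine the bins. The prompt reflection $-f$ cancels at the difference port, which carries

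$$qf\,\big(y_S^{\rm early}-y_{\bar S}^{\rm late}\big).$$

The two empty-cavity terms give

$$\Phi_0=\frac{qf}{1+iD}\,\frac{|11\rangle-|00\rangle}{2},\qquad\|\Phi_0\|^2=\frac{q^2p}{2(1+D^2)}.$$

In units of $qf/[2(1+iD)]$, the remaining amplitudes are at most $e^{-C's}$ on each even state and $2e^{-C's}$ on each odd state. Their total weight relative to $\Phi_0$ at time $s$ is at most $5e^{-2C's}$. Integrating over $s>\tau$ and applying Eq. (S3) proves Eq. (6). The argument never compares the couplings in the two bins.

### Attenuated laser pulses

Suppose that the one-bin protocol uses a coherent pulse with $\bar n$ photons reaching the cavity, and a detector of efficiency $\eta_d$. At $\beta=0$ we have $A=qT=2T-1$. The cavity drive and the detected field are then the same as for a cavity with $q=1$, probed by $n_1=q\bar n$ photons and observed with efficiency $\eta_dA$.

Different photon numbers leave orthogonal states of the light and do not interfere. One-photon events herald with probability $\eta_dA\,n_1e^{-n_1}p_1$, where $p_1=P/A^2\ge(1-\delta)^2p$. A pulse of $n$ photons causes a click with probability at most $n\eta_dA$. All events with $n\ge2$ therefore contribute at most $\eta_dA\,n_1(1-e^{-n_1})$.

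Counting every such event as an error gives

$$1-\mathcal F\le\delta^2+\frac{e^{q\bar n}-1}{(1-\delta)^2p}.$$

The single-photon bounds are recovered as $\bar n\to0$, with a proportional reduction in the heralding rate.
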